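# Data sparse covariance estimation to relative accuracy from logarithmically many samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the covariance matrix $\mathbf C$ of a nonstationary Gaussian random field at $n$ sites. The covariance function is assumed to be asymptotically smooth and elliptic of arbitrary real order, so that the condition number of $\mathbf C$ grows at least polynomially in $n$. We construct a multilevel estimator with $(1-\varepsilon)\mathbf C\preceq\widehat{\mathbf C}\preceq(1+\varepsilon)\mathbf C$. For Gevrey kernels of class $\delta$ and quasi uniform sites in $d$ dimensions, it needs $\mathcal O(\varepsilon^{-2}(\log n+\log^{\delta d+o(1)}(1/\varepsilon)))$ samples, and its cost per sample is linear in $n$. A lower bound shows that this is optimal up to a constant for large $n$, and determines the sample complexity up to a factor $(\log\log(1/\varepsilon))^2$ in general. For arbitrary sites, a number of samples polylogarithmic in the inverse separation distance suffices. Kernels of finite smoothness are covered as well. The guarantee implies positive definiteness, relative accuracy of the precision matrix and of all eigenvalues, and near-optimality of all plug-in kriging predictors.

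**Keywords:** covariance estimation, sample complexity, $\mathcal H^2$-matrices, kriging

## 1 Introduction

Section 1.1 describes the problem, Section 1.2 places it in the literature, and Section 1.3 explains the layout of the article.

### 1.1 Motivation

Let $z$ be a centered Gaussian random field on $D=[0,1]^d$ with unknown covariance function $g$. We observe $M$ independent copies $z^{(1)},\dots,z^{(M)}$ on a set $X\subset D$ of $n\ge2$ sites and wish to estimate $\mathbf C=[g(x,y)]_{x,y\in X}$. If $g$ is smooth away from the diagonal, then $\mathbf C$ is data sparse. Dölz [13] used this to estimate $g$ in $L^2(D\times D)$ at the cost of estimating a mean.

Covariances are mostly estimated in order to condition, whiten, or precondition with them. These operations depend on the small eigenvalues of $\mathbf C$, which an $L^2$-bound hardly sees. For a Matérn field of smoothness $\nu$ on a grid, the condition number is of order $n^{1+2\nu/d}$. An error bound of size $M^{-1/2}\|\mathbf C\|$ therefore does not even certify positive definiteness until $M$ exceeds $n^2$. What these applications need is

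$$(1-\varepsilon)\mathbf C\preceq\widehat{\mathbf C}\preceq(1+\varepsilon)\mathbf C,\tag{1.1}$$

that is, every linear combination of field values must have its variance estimated to relative accuracy $\varepsilon$. The sample covariance achieves (1.1) only for $M\gtrsim\varepsilon^{-2}n$.

We show that, for elliptic asymptotically smooth covariances, the factor $n$ can be replaced by $\log n$, that this is best possible, and that it can be done in linear complexity. With a power of a logarithm, the sample bound holds without any assumption on the geometry of the sites.

### 1.2 Related work

Our starting point is [13], which introduces the Gevrey asymptotically smooth class and analyzes $\mathcal H^2$-formatted Monte Carlo estimators in $L^2$. That analysis needs infinite smoothness and contains no lower bound. Harbrecht, Herrmann, Kirchner, and Schwab [15] precondition, compress, and estimate pseudodifferential covariances in wavelet coordinates. Their sampling bound is governed by the Sobolev regularity of the paths, which falls more than $d/2$ short of the order relevant for (1.1). Armstrong, Damle, and Otto [2] use hierarchical rank structure as a regularizer for small ensembles. They prove an error bound for an $\mathcal H$-matrix estimator that may be indefinite, and propose a second estimator that is positive by construction.

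The closest result on ill-conditioned problems is due to Chen and Sanz-Alonso [9]. They estimate $\mathbf C^{-1}$ with error $\varepsilon\|\mathbf C^{-1}\|$ from $\mathcal O(\varepsilon^{-2}\log^d(n/\varepsilon))$ samples, for quasi uniform sites and local precision operators with Dirichlet conditions. They admit rough coefficients, which we do not. Their normwise bound does not imply (1.1), and locality excludes fractional orders.

Logarithmic sample sizes are classical for bandable matrices in the spectral norm [6, 8], which gives (1.1) if the condition number is bounded. Fast estimators of sparse inverse Cholesky factors are developed in [12]. The recovery of related operators from input-output pairs, a different observation model, is studied in [10, 18]. We are not aware of an earlier proof of (1.1) for asymptotically smooth covariances with $M=o(n)$.

Several known ideas enter our construction. The telescoping sum is the non-standard form of Beylkin, Coifman, and Rokhlin [5]. Functionals with vanishing moments on scattered sites are Matheron's generalized increments [17], and they underlie the multiscale bases of [16, 19]. Lemma 4.2 is in the spirit of Whitney extension theory [14], although it uses no result from there. The new ingredients are a replacement of the far field by a functional of small variance, and the proof that such a replacement exists on every finite set.

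### 1.3 Outline

Section 2 contains the definitions and results. Sections 3 and 4 prove the error bound, Section 5 the complexity bound, and Section 6 the lower bound. Section 7 concludes.

## 2 Statement of results

We introduce the covariance classes in Section 2.1 and the multilevel decomposition in Section 2.2. The estimator follows in Section 2.3, and its optimality and consequences in Section 2.4.

### 2.1 Covariance functions considered for estimation

Fix $\nu>0$, set $\theta=\nu+d/2$, and fix an integer $m\ge\theta$. We identify $u\in\mathbb R^X$ with the functional $\sum_xu_x\delta_x$ and write $g(u,v)=\sum_{x,y}u_xv_yg(x,y)$. For $\ell\in\mathbb N_0$ we use the mutually dual norms

$$\|f\|_\ell^2=\int_{\mathbb R^d}(4^\ell+|\xi|^2)^{\theta}|\hat f|^2\,d\xi,\qquad |u|_\ell^2=\int_{\mathbb R^d}(4^\ell+|\xi|^2)^{-\theta}|\hat u|^2\,d\xi.\tag{2.1}$$

For $\ell=0$ these are the norms of $H^{\pm\theta}(\mathbb R^d)$. The form $|u|_\ell^2$ is that of a Matérn kernel with smoothness $\nu$ and range $2^{-\ell}$.

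**Definition 2.1.** A covariance function $g$ on $D$ is *elliptic* if

$$\kappa^{-1}|u|_0^2\le g(u,u)\le\kappa|u|_0^2\tag{2.2}$$

for all finitely supported $u$ on $D$. Consider the condition that $g$ is $N$ times continuously differentiable off the diagonal with

$$|\partial_x^\alpha\partial_y^\beta g(x,y)|\le C_GA^N(N!)^\delta|x-y|^{2\nu-N},\qquad|\alpha|+|\beta|=N.\tag{2.3}$$

The Gevrey class $\mathcal G^\delta$, $\delta\ge1$, consists of the elliptic $g$ that satisfy (2.3) for all $N>2m$. The finite smoothness class $\mathcal G_r$, for an integer $r>2m$, consists of those that satisfy it for $N=r$.

**Example 2.2.** Condition (2.2) says that the native space of $g$ is $H^\theta(D)$. Matérn kernels belong to $\mathcal G^1$. Let $\mathcal A$ be a positive self-adjoint elliptic pseudodifferential operator of order $\theta$, and let $\mathcal Az$ be white noise. In a chart, the covariance of $z$ belongs to every $\mathcal G_r$, see [15, Section 2]. Gevrey versions of these nonstationary models are discussed in [13, Section 2.1].

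The smoothness enters our results through an approximation rate $\tau_k$ and the polynomial degree $k_\varepsilon$ needed for accuracy $\varepsilon$:

$$\begin{aligned}\tau_k&=\exp(-ck^{1/\delta}),&k_\varepsilon&=\log^\delta(1/\varepsilon)&&\text{for }\mathcal G^\delta,\\ \tau_k&=k^{2\theta-r},&k_\varepsilon&=\varepsilon^{-1/(r-2\theta)}&&\text{for }\mathcal G_r.\end{aligned}\tag{2.4}$$

Let $q$ be the smallest distance between two sites in the maximum norm. We call $X$ *quasi uniform*, with constant $\gamma\ge1$, if every closed subcube of $D$ of side $\gamma q$ contains a site. In that case $n\simeq q^{-d}$. Constants $c,C,k_0$, and those hidden in $\lesssim$ and $\simeq$, depend only on $d$, the parameters of the class, and, for quasi uniform sites, $\gamma$.

### 2.2 Considered approximation schemes

The scheme has two integer parameters, a polynomial degree $k\ge k_0$ and a level step $s\ge1$. It has a *general variant* for arbitrary sites and a *fast variant* for quasi uniform sites. We write $\mathcal P_k$ for the polynomials of degree at most $k$ in each variable.

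#### 2.2.1 Clusters

Let $J\ge0$ be the first level at which every closed dyadic cube of side $2^{-J}$ contains at most $k^d$ sites. A cube of side $\rho$ contains at most $(1+\rho/q)^d$ sites, so that

$$2^{-\ell}>(k-1)q\qquad\text{for }\ell<J.\tag{2.5}$$

Let $\chi$ be the tensor product B-spline of degree $m+2$ with support $[0,m+3]^d$. For $t=(\ell,i)$, $i\in\mathbb Z^d$, put $\chi_t=\chi(2^\ell\cdot-i)$ and $x_t=2^{-\ell}i$. The set $T_\ell$ of *clusters* of level $\ell$ consists of those $t$ for which $\chi_t$ does not vanish identically on $D$. Thus $\sum_{t\in T_\ell}\chi_t=1$ on $D$.

We set $D_t=D\cap\operatorname{supp}\chi_t$. The boxes $D_t^*$ and $D_t^{**}$ consist of the points of $D$ within maximum norm distance $(m+3)2^{-\ell}$ and $(m+5)2^{-\ell}$ of $D_t$. We call $D_t^{**}$ the *near field* of $t$.

#### 2.2.2 Coarsening of functionals

Put $L=\lceil5\log_2k\rceil$. In the fast variant, a level $\ell<J$ is *thinned* if $2^{-\ell-L}\ge\gamma q$. For $t$ on a thinned level, $Y_t$ consists of one site from each dyadic cube of level $\ell+L$ in $D_t$. In all other cases, $Y_t=X\cap D_t$.

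For $t\in T_\ell$, $\ell<J$, and $w\in\mathbb R^{X\cap D_t}$, define

$$P_tw=\operatorname{argmin}\big\{|w'|_\ell:\ w'\in\mathbb R^{Y_t},\ w'(p)=w(p)\text{ for all }p\in\mathcal P_k\big\}.\tag{2.6}$$

The constraint is feasible by Lemma 3.2. The map $P_t$ is linear and has rank at most $(k+1)^d$. For $\ell\ge J$, let $P_t$ be the identity. We set

$$\Pi_\ell u=\sum_{t\in T_\ell}P_t(\chi_tu),\qquad A_tu=(\Pi_{\ell+s}-P_t)(\chi_tu),\quad t\in T_\ell.\tag{2.7}$$

Then $\Pi_\ell$ is the identity for $\ell\ge J$, and $\sum_{t\in T_\ell}A_t=\Pi_{\ell+s}-\Pi_\ell$. The functional $A_tu$ is supported in $D_t^*$ and annihilates $\mathcal P_k$.

#### 2.2.3 Replacement of the far field

For $t\in T_\ell$, $\ell<J$, we need a linear map $b_t$ on $\mathbb R^X$ such that $b_tv=v$ on $D_t^{**}$ and $b_tv$ has small variance. In the general variant we take

$$b_tv=\operatorname{argmin}\big\{|w|_0:\ w\in\mathbb R^X,\ w=v\text{ on }X\cap D_t^{**}\big\}.\tag{2.8}$$

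For the fast variant, consider a cube $R\subset D$ whose side is a sufficiently large multiple of $\gamma q$. Moving the points of a tensor grid in $R$ to nearby sites gives $(m+1)^d$ sites $y\in R$ that are unisolvent for $\mathcal P_m$. Their Lagrange polynomials $p_y$ have bounded coefficients once $R$ is scaled to the unit cube. The functional $I_Rw=\sum_yw(p_y)\delta_y$ is supported in $R$ and agrees with $w$ on $\mathcal P_m$. By (2.5), this applies to all dyadic cubes in $D$ of level less than $J$.

Let $\zeta_t$ be the sum of those $\chi_{t'}$, $t'\in T_\ell$, for which $D_{t'}$ meets $D_t^{**}$. If $2^\ell\ge3m+17$, choose a dyadic cube $R_t\subset D\setminus D_t^{**}$ of level $\ell$ at distance $\mathcal O(2^{-\ell})$ from $D_t$, and set

$$b_tv=\zeta_tv-I_{R_t}(\zeta_tv).\tag{2.9}$$

On the finitely many coarser levels, set $b_tv=\zeta_tv$.

### 2.3 Multilevel increment covariance estimator

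#### 2.3.1 The estimator

Let $\mathcal L=\{0,s,2s,\dots\}\cap[0,J)$ and $v_\ell=(\Pi_{\ell+s}+\Pi_\ell)u$. Telescoping gives the identity

$$g(u,u)=g(\Pi_0u,\Pi_0u)+\sum_{\ell\in\mathcal L}\sum_{t\in T_\ell}g(A_tu,v_\ell).\tag{2.10}$$

**Definition 2.3.** Let $S(u,v)=M^{-1}\sum_{i=1}^Mu(z^{(i)})v(z^{(i)})$ be the sample covariance. The *multilevel increment covariance estimator* is the symmetric matrix $\widehat{\mathbf C}$ with

$$u^\top\widehat{\mathbf C}u=S(\Pi_0u,\Pi_0u)+\sum_{\ell\in\mathcal L}\sum_{t\in T_\ell}S(A_tu,b_tv_\ell),\qquad u\in\mathbb R^X.\tag{2.11}$$

Without $b_t$, formula (2.11) would reproduce the sample covariance. Since $A_tu$ annihilates $\mathcal P_k$, it is almost uncorrelated with the field outside $D_t^{**}$, so $v_\ell$ may be altered there at little cost in bias. Simply cutting it off would leave too much noise, because a point value has about $4^{\ell\nu}$ times the variance of a high order increment of level $\ell$. The map $b_t$ uses the far field to cancel this excess variance.

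#### 2.3.2 Algorithmic realization

Put $K=2^{sd}k^d$. For $t\in T_\ell$, $\ell\in\mathcal L$, let $U_t$ be the span of all $A_tu$ and $b_tv_\ell$, $u\in\mathbb R^X$. Only $\mathcal O(2^{sd})$ clusters of levels $\ell$ and $\ell+s$ contribute to $U_t$. If $\ell+s\ge J$, only $\mathcal O(K)$ sites lie near $D_t$. In both cases,

$$\dim U_t\lesssim K.\tag{2.12}$$

**Algorithm 1** (computation of $\widehat{\mathbf C}$).

1. Compute $P_t$, $b_t$, and generators of the spaces $U_t$ and $\operatorname{ran}\Pi_0$.
2. Evaluate the generators on each sample.
3. Accumulate one small sample covariance matrix for each of these spaces.
4. Return these matrices, which represent $\widehat{\mathbf C}$ through (2.11).

The general variant needs only dense linear algebra and runs in time polynomial in $n$, $M$, $k$, and $J$, since clusters without sites can be omitted. The fast variant has linear complexity. We count arithmetic operations and Matérn kernel evaluations, and assume that the sites have been sorted into dyadic cubes.

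**Theorem 2.4.** Let $X$ be quasi uniform and $2^s\le k$. In the fast variant, steps 2 and 3 cost $\mathcal O((2^{sd}+\log k)k^dn)$ operations per sample. Step 1 and each product of $\widehat{\mathbf C}$ with a vector cost $\mathcal O(k^{c_d}n)$ operations, where $c_d$ depends only on $d$.

#### 2.3.3 Approximation result

The following is the main result.

**Theorem 2.5.** Let $g$ belong to $\mathcal G^\delta$ or $\mathcal G_r$, let $\lambda\ge1$, and let $M\ge K+J+\lambda$. With probability at least $1-e^{-\lambda}$, the estimator (2.11) satisfies (1.1) with

$$\varepsilon=C\,\Gamma\bigg(\sqrt{\frac{K+J+\lambda}{M}}+\tau_k\bigg).$$

Here $\Gamma=1+(\log k)/s$ for the fast variant on quasi uniform sites, and $\Gamma=(1+J)^2$ for the general variant on arbitrary sites.

#### 2.3.4 Choice of sample numbers

**Corollary 2.6.** Let $0<\varepsilon\le1/3$ and $\lambda\ge1$. For suitable $k$ and $s$, (1.1) holds with probability at least $1-e^{-\lambda}$ in each of the following cases.

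(a) The sites are quasi uniform, $0<\sigma<1$, and
$$M\ge C_\sigma\,\varepsilon^{-2}\big(\log n+k_\varepsilon^{d+\sigma}+\lambda\big).$$

(b) The sites are quasi uniform, $g\in\mathcal G^\delta$, and
$$M\ge C\varepsilon^{-2}\big(\log n+k_\varepsilon^d+\lambda\big)\log^2(2k_\varepsilon).$$

(c) The sites are arbitrary, $\Lambda=1+\log_2(1/q)$, and
$$M\ge C\varepsilon^{-2}\Lambda^4\big(\Lambda+k_{\varepsilon/\Lambda^2}^d+\lambda\big).$$

*Proof.* By (2.5), $J\le\Lambda$, and $\Lambda\simeq\log n$ for quasi uniform sites. In (a) and (b), let $k$ be a large multiple of $k_\varepsilon$. In (a), take $s=\lceil(\sigma/d)\log_2k\rceil$, so that $\Gamma\lesssim1/\sigma$ and $K\lesssim k^{d+\sigma}$. In (b), take $s=1$. In (c), take $s=1$ and let $k$ be a large multiple of $k_{\varepsilon/\Lambda^2}$. ∎

For Gevrey kernels and quasi uniform sites, the total work is thus $nM$, the size of the data, times a power of $\log(1/\varepsilon)$. Case (c) includes graded meshes, clustered designs, and sites on or near curves and surfaces.

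### 2.4 Optimality and consequences

**Theorem 2.7.** Let $\kappa\ge2$, and let $C_G$ and $A$ exceed a constant depending on $d$ and $\nu$. There are $c,\varepsilon_0,n_0>0$ with the following property. Let $X$ be quasi uniform, $n\ge n_0$, and $\varepsilon\le\varepsilon_0$. Any estimator that achieves (1.1) with probability at least $2/3$ for every $g\in\mathcal G^\delta$, or for every $g\in\mathcal G_r$, needs

$$M\ge c\,\varepsilon^{-2}\big(\log n+\min\{n,k_\varepsilon^d\}\big).$$

Hence the sample complexity is $\Theta(\varepsilon^{-2}\log n)$ whenever $\log n\ge k_\varepsilon^{d+\sigma}$. For $\mathcal G^\delta$, the lower bound is always attained up to a factor $\mathcal O((\log\log(1/\varepsilon))^2)$, by Corollary 2.6(b) if $n\ge k_\varepsilon^d$ and by the sample covariance otherwise. For $\mathcal G_r$, the exponent $2+d/(r-2\theta)$ of $1/\varepsilon$ is sharp.

**Remark 2.8.** Neither hypothesis of Definition 2.1 can be dropped. If (2.3) is imposed only for $2\nu<N\le2\theta$, then Section 6 gives $M\gtrsim\varepsilon^{-2}n$. Without the lower bound in (2.2), polynomial kernels realize a small multiple of every positive semidefinite $n\times n$ matrix, so the problem has no structure left.

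The guarantee (1.1) transfers to the quantities computed from a covariance. The kriging bound below is classical, see [11].

**Corollary 2.9.** Assume (1.1) with $\varepsilon<1$. Then $\widehat{\mathbf C}$ is positive definite, its ordered eigenvalues have relative error at most $\varepsilon$, and

$$(1+\varepsilon)^{-1}\mathbf C^{-1}\preceq\widehat{\mathbf C}^{-1}\preceq(1-\varepsilon)^{-1}\mathbf C^{-1}.$$

Moreover, let $u\in\mathbb R^X$ be any target and $W\subset\mathbb R^X$ any space of observed functionals. The kriging predictor computed from $\widehat{\mathbf C}$ has mean squared error at most $(1-\varepsilon^2)^{-1}$ times the optimal one.

*Proof.* Only the last claim needs an argument. Let $e,\hat e\in u+W$ be the optimal and the plug-in residual, $w=\hat e-e\in W$, and $\|v\|_g^2=g(v,v)$. The orthogonality relations give $\|w\|_g^2=\hat e^\top(\mathbf C-\widehat{\mathbf C})w\le\varepsilon\|\hat e\|_g\|w\|_g$. Hence $\|\hat e\|_g^2=\|e\|_g^2+\|w\|_g^2\le\|e\|_g^2+\varepsilon^2\|\hat e\|_g^2$. ∎

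## 3 Proofs of the approximation properties

### 3.1 Localization of Sobolev norms

For $\ell\le j\le\infty$, let $\|\cdot\|_{\ell,j}$ and $|\cdot|_{\ell,j}$ be the dual norms obtained by multiplying and dividing, respectively, the weights in (2.1) by $1+4^{-j}|\xi|^2$. The norm $|u|_{\ell,j}$ decreases in $\ell$, increases in $j$, and equals $|u|_\ell$ for $j=\infty$.

The dilation $x\mapsto2^\ell x$ turns the indices $(\ell,j)$ into $(0,j-\ell)$, up to the factors $2^{\pm\ell\nu}$. We refer to this as *rescaling*. It leaves (2.3) invariant if $g$ is multiplied by $4^{\ell\nu}$.

A family of functions or functionals is *local on level $\ell$* if its members are supported in cubes of side $\mathcal O(2^{-\ell})$, of which $\mathcal O(1)$ meet any dyadic cube of level $\ell$. A family of *bumps* is a local family with $|\partial^\alpha\varphi_t|\lesssim2^{\ell|\alpha|}$ for $|\alpha|\le m+1$.

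**Lemma 3.1.** Let $(\varphi_t)$ be bumps and let $(f_t)$ and $(w_t)$ be local, all on level $\ell\le j$.

(a) $\sum_t|\varphi_tu|_{\ell,j}^2\lesssim|u|_{\ell,j}^2$.

(b) $\|\sum_tf_t\|_\ell^2\lesssim\sum_t\|f_t\|_\ell^2$ and $|\sum_tw_t|_{\ell,j}^2\lesssim\sum_t|w_t|_{\ell,j}^2$.

(c) If every $w_t$ annihilates $\mathcal P_m$, then $|\sum_tw_t|_{0,j}^2\lesssim\sum_t|w_t|_{\ell,j}^2$.

*Proof.* For (a) and (b), rescale to $\ell=0$. The maps $f\mapsto(\varphi_tf)_t$ and $(f_t)_t\mapsto\sum_t\varphi_tf_t$ are bounded between $H^a$ and $\ell^2(H^a)$ for $a=0$ and $a=m+1$, and by interpolation for all $a$ in between. Moreover,

$$\|f\|_{0,j}^2\simeq\|f\|_{H^\theta}^2+4^{-j}\|f\|_{H^{\theta+1}}^2.$$

Now (a) follows by duality. So does (b), if we choose bumps that equal one on the given cubes.

For (c), take such bumps with supports in cubes $Q_t$. Split $f=f'+f''$ into the frequencies below and above $2^\ell$. Since $\|f''\|_{\ell,j}\lesssim\|f\|_{0,j}$, part (b) controls $\sum_tw_t(f'')$. The Bramble–Hilbert lemma gives $p_t\in\mathcal P_m$ with

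$$|w_t(f')|=|w_t(\varphi_t(f'-p_t))|\lesssim|w_t|_{\ell,j}\,2^{\ell(\theta-m-1)}\|\nabla^{m+1}f'\|_{L^2(Q_t)}.$$

Sum over $t$ and use $2^{\ell(\theta-m-1)}\|\nabla^{m+1}f'\|_{L^2}\lesssim\|f\|_0$. ∎

### 3.2 Stability of the multilevel decomposition

Put $j(\ell)=\ell+L$ on thinned levels and $j(\ell)=\infty$ otherwise. This function is nondecreasing.

**Lemma 3.2.** Problem (2.6) is feasible, and $|P_tw|_\ell\lesssim|w|_{\ell,j(\ell)}$ for all $t\in T_\ell$, uniformly in $k$.

*Proof.* If $\ell$ is not thinned, then $w$ itself is feasible. Otherwise rescale to $\ell=0$. Then $D_t$ becomes a box $B$ with sides in $\{1,\dots,m+3\}$, in which $Y_t$ has fill distance $\mathcal O(k^{-5})$.

Let $f\in H^\theta(\mathbb R^d)$ and $p\in\mathcal P_k$ agree on $Y_t$. The sampling inequality for functions with scattered zeros [1], valid for $\theta>d/2$, gives

$$\|p-f\|_{L^2(B)}\lesssim k^{-5\theta}\|p-f\|_{H^\theta(B)}.$$

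Markov's inequality $\|\nabla p\|_{L^2(B)}\lesssim k^2\|p\|_{L^2(B)}$, applied twice to the derivatives of $p$, gives

$$\|p\|_{H^{\theta+1}(B)}\lesssim\|p\|_{H^{\lfloor\theta\rfloor+2}(B)}\lesssim k^4\|p\|_{H^\theta(B)}.\tag{3.1}$$

Let $E$ be an extension operator from $B$ that is bounded on $H^a$ for $0\le a\le m+1$. Split $Ep$ at the frequency $k^{9/2}$, and write $Ep=Ef+E(p-f)$ in the low frequency part. This yields

$$\begin{aligned}\|p\|_{H^\theta(B)}&\lesssim\|f\|_0+k^{9\theta/2}\|p-f\|_{L^2(B)}+k^{-9/2}\|p\|_{H^{\theta+1}(B)}\\&\lesssim\|f\|_0+(k^{-\theta/2}+k^{-1/2})\|p\|_{H^\theta(B)}.\end{aligned}$$

For $k\ge k_0$ the last term is absorbed. By (3.1) and $2^L\ge k^5$ we obtain $\|Ep\|_{0,L}\lesssim\|f\|_0$, and hence $|w(p)|\lesssim|w|_{0,L}\|f\|_0$.

Thus $f\mapsto w(p)$ is a well defined functional of norm $\mathcal O(|w|_{0,L})$ on the space of all $f$ that agree on $Y_t$ with some $p\in\mathcal P_k$. Its norm preserving extension to $H^\theta$ annihilates the functions vanishing on $Y_t$. It therefore lies in $\mathbb R^{Y_t}$ and is feasible for (2.6). ∎

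We abbreviate $\langle u\rangle_\ell=|u|_{\ell,j(\ell+s)}$ and note that $\langle u\rangle_\ell\le|u|_0$.

**Lemma 3.3.** For $\ell\in\mathcal L$,

$$\sum_{t\in T_\ell}|A_tu|_0^2\lesssim\langle u\rangle_\ell^2,\qquad|v_\ell|_\ell\lesssim\langle u\rangle_\ell,\qquad|v_\ell|_0\lesssim|u|_0.\tag{3.2}$$

In the fast variant,

$$\sum_{\ell\in\mathcal L}\langle u\rangle_\ell^2\lesssim(1+L/s)|u|_0^2.\tag{3.3}$$

*Proof.* We first show that

$$|\Pi_{\ell'}w|_\ell\lesssim|w|_{\ell,j(\ell')}\qquad\text{for all }0\le\ell\le\ell'.\tag{3.4}$$

Write $j=j(\ell')$ and $w_t=\chi_tw$ for $t\in T_{\ell'}$. Lemmas 3.1(a) and 3.2 give

$$\sum_t\big(|w_t|_{\ell',j}^2+|P_tw_t|_{\ell'}^2\big)\lesssim|w|_{\ell',j}^2\le|w|_{\ell,j}^2.$$

Lemma 3.1(b) then shows $|\Pi_{\ell'}w|_{\ell'}\lesssim|w|_{\ell,j}$. Lemma 3.1(c), applied to $w_t-P_tw_t$, shows $|w-\Pi_{\ell'}w|_{\ell,j}\lesssim|w|_{\ell,j}$. Splitting the frequencies at $2^{\ell'}$ gives $|v|_\ell\lesssim|v|_{\ell,j}+|v|_{\ell'}$ for every $v$. With $v=\Pi_{\ell'}w$, this proves (3.4).

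The last two bounds in (3.2) follow from (3.4). For the first, Lemma 3.1(c), (3.4), and Lemma 3.2 give

$$|A_tu|_0\lesssim|A_tu|_\ell\lesssim|\chi_tu|_{\ell,j(\ell+s)},$$

and we sum the squares with Lemma 3.1(a).

By (2.5), all but $L+\mathcal O(1)$ levels below $J$ are thinned in the fast variant. Hence $j(\ell+s)=\infty$ for only $\mathcal O(1+L/s)$ levels $\ell\in\mathcal L$, and each contributes at most $|u|_0^2$ to (3.3). For the other levels, fix $\xi$ and write $4^i=1+|\xi|^2$. The ratio of the weights of $\langle u\rangle_\ell^2$ and $|u|_0^2$ is at most

$$\min\{4^{\theta(i-\ell)},\,1,\,4^{\ell+s+L-i}\}.$$

The sum of this expression over $\ell\in s\mathbb Z$ is $\mathcal O(1+L/s)$. ∎

### 3.3 Error of the far field replacement

**Lemma 3.4.** For $t\in T_\ell$, let $a_t\in\mathbb R^X$ be supported in $D_t^*$ and annihilate $\mathcal P_k$. Let $w_t\in\mathbb R^X$ agree with $v\in\mathbb R^X$ on $D_t^{**}$. Then

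$$\Big|\sum_tg(a_t,v-w_t)\Big|\lesssim\tau_k\Big(\sum_t|a_t|_\ell^2\Big)^{1/2}\Big(|v|_\ell^2+\sum_t|w_t|_\ell^2\Big)^{1/2}.$$

*Proof.* Rescale to $\ell=0$, so that $D$ becomes a cube of side at least one. Sobolev extension from such cubes, and from the boxes $B=D_t^*$, is uniformly bounded.

Let $y\in D$ have distance at least one from $B$, and put $\varrho_t(y)=(1+|y-x_t|)^{-d-1}$. For $|\beta|\le m$ let $f=\partial_y^\beta g(\cdot,y)$. Then

$$|a_t(f)|\lesssim|a_t|_0\inf_{p\in\mathcal P_k}\|f-p\|_{H^\theta(B)}.$$

Note that $2\nu-N\le-d-1$ for all $N>2m$.

For $g\in\mathcal G_r$, the derivatives of $f$ of order $r'=r-|\beta|>\theta$ are $\mathcal O(\varrho_t(y))$ on $B$. After subtracting a Taylor polynomial, so are all lower derivatives. The standard estimate $\inf_p\|f-p\|_{H^\theta(B)}\lesssim k^{\theta-r'}\|f\|_{C^{r'}(B)}$, see [3, 4], bounds the infimum by $Ck^{\theta+|\beta|-r}\varrho_t(y)$.

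For $g\in\mathcal G^\delta$, subtract the Taylor polynomial of degree $2m$. Then $|\partial^\alpha f|\le C^{|\alpha|+1}(|\alpha|!)^\delta\varrho_t(y)$ on $B$ for all $\alpha$. Such functions have approximations $p_k\in\mathcal P_k$ with uniform error $Ce^{-ck^{1/\delta}}\varrho_t(y)$, see [13, Section 3.2]. Markov's inequality, applied to the differences $p_{k+1}-p_k$, gives the same bound in $H^m(B)$ with a smaller $c$.

In both cases, with $c$ in (2.4) small enough,

$$|\partial_y^\beta g(a_t,\delta_y)|\lesssim\tau_kk^{|\beta|-\theta}|a_t|_0\,\varrho_t(y),\qquad|\beta|\le m.\tag{3.5}$$

Choose bumps $\varphi_t$ that equal one within distance one of $D_t^*$ and vanish on $D\setminus D_t^{**}$. Put $F_t(y)=(1-\varphi_t(y))g(a_t,\delta_y)$. By (3.5) and the Schur test,

$$\Big\|\sum_tF_t\Big\|_{H^a(D)}\lesssim\tau_kk^{a-\theta}\Big(\sum_t|a_t|_0^2\Big)^{1/2}$$

for $a=0$ and $a=m$. The interpolation inequality extends this to $a=\theta$. Likewise, $\|F_t\|_{H^\theta(D)}\lesssim\tau_k|a_t|_0$. Since $v-w_t$ vanishes on $D_t^{**}$,

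$$\sum_tg(a_t,v-w_t)=v\Big(\sum_tF_t\Big)-\sum_tw_t(F_t).$$

Duality and the Cauchy–Schwarz inequality complete the proof. ∎

## 4 Proofs for the multilevel increment covariance estimator

It remains to control the variance of $b_tv$. We do this for the two variants in Sections 4.1 and 4.2, and combine the estimates in Section 4.3.

### 4.1 Quasi uniform sites

**Lemma 4.1.** In the fast variant, $\sum_{t\in T_\ell}|b_tv|_0^2\lesssim|v|_\ell^2$.

*Proof.* If $2^\ell<3m+17$, then $|\cdot|_0\simeq|\cdot|_\ell$ and Lemma 3.1(a) suffices. Otherwise, let $\varphi_t$ be a bump that equals one on the support of $\zeta_t$. The Lagrange polynomials of $R_t$ satisfy $\|\varphi_tp_y\|_\ell\lesssim2^{\ell\nu}$, while $|\delta_y|_\ell\simeq2^{-\ell\nu}$. Hence $|I_{R_t}(\zeta_tv)|_\ell\lesssim|\zeta_tv|_\ell$. Since $b_tv$ annihilates $\mathcal P_m$, Lemma 3.1(c) gives $|b_tv|_0\lesssim|b_tv|_\ell\lesssim|\zeta_tv|_\ell$. Now apply Lemma 3.1(a). ∎

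### 4.2 Arbitrary sites

For arbitrary $X$ there may be no sites nearby with which to cancel the moments of $\zeta_tv$, or they may all lie close to an algebraic variety. The following lemma shows that this costs only a logarithmic factor.

**Lemma 4.2.** For every finite $X\subset D$, the maps (2.8) satisfy

$$\sum_{t\in T_\ell}|b_tv|_0^2\lesssim(1+\ell)^2|v|_0^2.$$

*Proof.* **Step 1: duality.** The number $\beta_t=|b_tv|_0$ is the distance from $v$ to $\mathbb R^{X\setminus D_t^{**}}$. Hence there is $f_t\in H^\theta(\mathbb R^d)$ with

$$\|f_t\|_0\le1,\qquad f_t=0\text{ on }X\setminus D_t^{**},\qquad v(f_t)=\beta_t.$$

These functions may be large away from $X$ and may all overlap. We will localize them without changing their values on $X$.

Choose $\rho\simeq2^{-\ell}$ such that $D_t^{**}$ lies in the ball $B(x_t,\rho)$. Split $T_\ell$ into $\mathcal O(1)$ classes within which the points $x_t$ are at least $16\rho$ apart. It suffices to treat one class. We identify its clusters with their points.

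**Step 2: a Taylor estimate.** Let $\mathcal T_of$ be the Taylor polynomial of $f$ at $o$ of total degree $\lceil\nu\rceil-1$. Write $\mu=\lceil\nu\rceil$. The corresponding remainder of $e^{iy}$ is $\mathcal O(\min\{|y|^{\mu},|y|^{\mu-1}\})$. For $|x-o|\le h$, Fourier inversion and the Cauchy–Schwarz inequality therefore give

$$\begin{aligned}|f(x)-\mathcal T_of(x)|^2&\lesssim\|f\|_0^2\int_{\mathbb R^d}\frac{\min\{(h|\xi|)^{2\mu},(h|\xi|)^{2\mu-2}\}}{(1+|\xi|^2)^\theta}\,d\xi\\&\lesssim\|f\|_0^2\,h^{2\nu}\log(2+1/h).\end{aligned}\tag{4.1}$$

Here we used $\mu-1<\nu\le\mu$.

**Step 3: among sufficiently many functions, one can be localized.** We claim that there is a constant $n_1$ with the following property. If a dyadic cube $Q$ of level $i\ge0$ contains a set $\mathcal F_0$ of at least $n_1$ points of the class, then for some $t\in\mathcal F_0$ there is a function $\tilde f_t$, supported in a fixed dilate of $Q$, with

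$$\tilde f_t=f_t\text{ on }X,\qquad\|\tilde f_t\|_i^2\lesssim1+\ell.\tag{4.2}$$

Let $n_\nu$ be the dimension of the space of polynomials of total degree less than $\nu$. Every bounded set in $\mathbb R^d$ can be split into $C_d$ pieces of at most a quarter of its diameter. Put $n_1=2C_d^{n_\nu}$.

For $a=0,\dots,n_\nu$, let $h_a=\operatorname{diam}\mathcal F_a$, and let $\mathcal F_{a+1}$ be the most populated piece of $\mathcal F_a$. Each of these $\mathcal F_a$ has at least two points, so $h_a\ge16\rho$. Some $t_a\in\mathcal F_a$ has distance at least $h_a/4$ from $\mathcal F_{a+1}$, since otherwise $\operatorname{diam}\mathcal F_a<3h_a/4$. Fix a point $o\in\mathcal F_{n_\nu+1}$. The sets are nested and the $h_a$ decrease, so

$$|x_{t_a}-o|\le h_a,\qquad|x_{t_a}-x_{t_b}|\ge h_a/4\quad\text{for all }b\ne a.\tag{4.3}$$

The $n_\nu+1$ polynomials $\mathcal T_of_{t_b}$ are linearly dependent. Dividing a linear relation by its largest coefficient, we find an index $a$ and a function

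$$F=f_{t_a}+\sum_{b\ne a}c_bf_{t_b},\qquad|c_b|\le1,\qquad\mathcal T_oF=0.$$

Then $\|F\|_0\lesssim1$. By (4.1) and (4.3), $|F|\lesssim h_a^\nu\sqrt{1+\ell}$ on $B(x_{t_a},h_a)$.

Let $\varphi$ be a standard cutoff that equals one on $B(x_{t_a},h_a/16)$ and is supported in $B(x_{t_a},h_a/8)$. It equals one on $D_{t_a}^{**}$ and, by (4.3), vanishes on $D_{t_b}^{**}$ for $b\ne a$. At all sites outside these boxes, $F$ vanishes. Hence $\tilde f_{t_a}=\varphi F$ agrees with $f_{t_a}$ on $X$.

Now scale $B(x_{t_a},h_a)$ to the unit ball, where the $H^\theta$-norm is equivalent to the $L^2$-norm plus the seminorm of order $\theta$. Since $h_a\lesssim2^{-i}$, this gives

$$\|\varphi F\|_i\lesssim h_a^{-\nu}\sup_{B(x_{t_a},h_a)}|F|+\|F\|_0\lesssim\sqrt{1+\ell},$$

which proves (4.2).

**Step 4: summation.** Go through the half-open dyadic cubes of levels $i=\ell,\ell-1,\dots,0$. As long as a cube $Q$ contains at least $n_1$ unassigned points, apply Step 3 to them and assign the resulting cluster to $Q$.

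A cube of level $\ell$ contains at most one point. Every coarser cube starts with fewer than $2^dn_1$ unassigned points, because its children have been processed. Thus the functions $\tilde f_t$ assigned on level $i$ form a local family on that level. At the end, $\mathcal O(1)$ clusters remain, and for these we put $\tilde f_t=f_t$.

Apply Lemma 3.1(b) and (4.2) on each level, use $\|\cdot\|_0\le\|\cdot\|_i$, and sum over the $\ell+1$ levels with the Cauchy–Schwarz inequality. The result is

$$\Big\|\sum_t\beta_t\tilde f_t\Big\|_0^2\lesssim(1+\ell)^2\sum_t\beta_t^2.$$

Since $v$ is supported on $X$,

$$\sum_t\beta_t^2=v\Big(\sum_t\beta_t\tilde f_t\Big)\lesssim(1+\ell)|v|_0\Big(\sum_t\beta_t^2\Big)^{1/2}.\qquad∎$$

### 4.3 Proof of Theorem 2.5

We use the standard bound for Gaussian sample covariances [21, Theorem 4.6.1]. Let $U\subset\mathbb R^X$ be a fixed subspace and $x\ge0$. With probability at least $1-2e^{-x}$, all $a,b\in U$ satisfy

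$$|(S-g)(a,b)|\lesssim\bigg(\sqrt{\frac{\dim U+x}{M}}+\frac{\dim U+x}{M}\bigg)\sqrt{g(a,a)g(b,b)}.$$

Apply this to $\operatorname{ran}\Pi_0$ and to the $\mathcal O(2^{Jd})$ spaces $U_t$, with $x=\lambda+C(1+J)$. Put $\eta=\sqrt{(K+J+\lambda)/M}\le1$. By (2.2), (2.12), and a union bound, with probability at least $1-e^{-\lambda}$ we have

$$|(S-g)(a,b)|\lesssim\eta|a|_0|b|_0\tag{4.4}$$

on each of these spaces. The rest of the proof is deterministic and holds for all $u\in\mathbb R^X$.

Subtracting (2.10) from (2.11) gives

$$u^\top(\widehat{\mathbf C}-\mathbf C)u=(S-g)(\Pi_0u,\Pi_0u)+\sum_{\ell\in\mathcal L}\sum_{t\in T_\ell}\Big[(S-g)(A_tu,b_tv_\ell)-g(A_tu,v_\ell-b_tv_\ell)\Big].$$

We bound the terms containing $S-g$ by (4.4), and the remaining terms by Lemma 3.4. Together with (3.2) and (3.4), this yields

$$|u^\top(\widehat{\mathbf C}-\mathbf C)u|\lesssim(\eta+\tau_k)\bigg(|u|_0^2+\sum_{\ell\in\mathcal L}\langle u\rangle_\ell\Big(\langle u\rangle_\ell^2+\sum_{t\in T_\ell}|b_tv_\ell|_0^2\Big)^{1/2}\bigg).$$

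In the fast variant, Lemma 4.1 and (3.2) bound each summand by $C\langle u\rangle_\ell^2$. By (3.3), the bracket is then $\mathcal O((1+L/s)|u|_0^2)$. In the general variant, Lemma 4.2 and (3.2) bound each of the at most $J$ summands by $C(1+\ell)|u|_0^2$. In both cases the bracket is $\mathcal O(\Gamma|u|_0^2)$. Finally, $|u|_0^2\le\kappa\,u^\top\mathbf Cu$ by (2.2). ∎

**Remark 4.3.** For large quasi uniform $X$, only the upper bound $m\ge\theta$ has to be known. The order enters the fast variant only through the norm in (2.6), and any equivalent Hilbert norm on $\mathbb R^X$ serves equally well in the proofs. Ingham's inequality for separated points gives

$$\int_{|\xi|>1/q}|\xi|^{-2\theta}|\hat u|^2\,d\xi\simeq q^{2\nu}\sum_xu_x^2.$$

Hence orders that differ by $\mathcal O(1/\log n)$ give equivalent norms $|\cdot|_\ell$ on $\mathbb R^X$, uniformly for $\ell<J$. By the same inequality and Lemma 3.1(c), the functional $w_1$ of Section 6.1 with $\rho\simeq q$ has variance $\simeq q^{2\nu}$. Therefore $\log S(w_1,w_1)/(2\log q)$, computed from a separate half of the samples, estimates $\nu$ to the required accuracy with probability at least $1-2e^{-cM}$.

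## 5 Complexity analysis

We prove Theorem 2.4 by going through Algorithm 1. The case $J=0$ is that of the sample covariance with $n\le k^d$, so assume $J\ge1$. Then (2.5) gives $k^d2^{Jd}\lesssim n$.

**Step 1.** For $\ell<J$, we have $\#Y_t\lesssim2^{Ld}\lesssim k^{5d}$ and $\sum_{t\in T_\ell}\#Y_t\lesssim\min\{n,2^{(\ell+L)d}\}$. Summing over the levels gives

$$\sum_{\ell<J}\sum_{t\in T_\ell}\#Y_t\lesssim Ln.\tag{5.1}$$

Let $(p_i)$ be a basis of $\mathcal P_k$. Solving (2.6) by dense linear algebra gives $P_tw=\sum_iw(p_i)\pi_{t,i}$ with $\pi_{t,i}\in\mathbb R^{Y_t}$. The cost is polynomial in $k$ for each of the $\mathcal O(n)$ clusters.

The space $\operatorname{ran}\Pi_0$ lies in the span of the $\pi_{t,i}$, $t\in T_0$. For $t\in T_\ell$, the space $U_t$ lies in the span of the following generators:

- the vectors $\pi_{t',i}$ and $\zeta_t\pi_{t',i}$, for the clusters $t'\in T_\ell\cup T_{\ell+s}$ of level less than $J$ within distance $\mathcal O(2^{-\ell})$ of $D_t$;
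- the point functionals within that distance, if $\ell+s\ge J$;
- the point functionals at the interpolation nodes of $R_t$.

Their numbers $K_t$ satisfy $K_t\lesssim K$ and $\sum_tK_t\lesssim n$.

**Steps 2 and 3.** Each cluster $t'$ occurs for $\mathcal O(1)$ clusters $t$. By (5.1), evaluating all generators on one sample costs $\mathcal O(k^dLn)$. Updating the local matrices costs $\mathcal O(\sum_tK_t^2)=\mathcal O(Kn)$.

**Matrix-vector products.** The coordinates of $\Pi_0u$, $A_tu$, and $b_tv_\ell$ with respect to the generators are local linear combinations of entries of $u$ and of the moments $u(\chi_{t'}p_i)$ and $u(\chi_{t'}\chi_tp_i)$. These are moments against piecewise polynomials of degree at most $k+2m+4$ on dyadic cubes. The $\mathcal H^2$ forward transformation [7] computes them on the finest level and passes them from children to parents, at a cost polynomial in $k$ per site and per cube. By (2.11), a product with $\widehat{\mathbf C}$ consists of this transformation, multiplication by the local matrices, and the transposed transformation. It thus costs $\mathcal O(k^{c_d}n)$. ∎

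## 6 Proof of the lower bound

We perturb a Matérn kernel by terms of rank one and apply Fano's inequality.

### 6.1 Construction of the hypotheses

Let $g_0$ be the kernel with $g_0(u,u)=|u|_0^2$. It is a constant multiple of

$$\int_0^\infty h^{\nu-1}e^{-h}e^{-|x-y|^2/(4h)}\,dh.$$

Cramér's inequality for Hermite functions gives

$$|\partial^\alpha e^{-|x|^2}|\le C^{|\alpha|}\sqrt{\alpha!}\,e^{-|x|^2/2}.\tag{6.1}$$

For $N>2\nu$, the derivatives of order $N$ of $g_0$ are therefore bounded by

$$C^N\sqrt{N!}\int_0^\infty h^{\nu-1-N/2}e^{-|x-y|^2/(8h)}\,dh\le C_1^NN!\,|x-y|^{2\nu-N}.$$

For large $C_G$ and $A$, the kernel $g_0$ thus satisfies (2.3) with $C_G/2$ in place of $C_G$.

Let $\rho\le1/4$ be a power of two that is at least a sufficiently large multiple of $\gamma q$. Divide $D$ into $n_\rho=(4\rho)^{-d}$ congruent blocks. In the $i$-th block, let $R_i$ be the lower corner cube of side $\rho$, and let $R_i'$ be its translate by $2\rho$ along the first axis. All these cubes are at least $\rho$ apart. Choose sites $y_i\in R_i$ and put

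$$w_i=\delta_{y_i}-I_{R_i'}\delta_{y_i},\qquad\phi_i=\phi\big((\cdot-y_i)/(a\rho)\big),$$

where $\phi$ is a real Schwartz function with $\phi(0)=1$. The $w_i$ have bounded coefficients and annihilate $\mathcal P_m$. For a small fixed $a>0$, the decay of $\phi$ gives $\sum_j|w_i(\phi_j)-\delta_{ij}|\le1/8$ for every $i$.

Let $\Omega$ be either the set of unit coordinate vectors in $\mathbb R^{n_\rho}$, or a set of $e^{cn_\rho}$ sign vectors whose pairwise inner products are at most $n_\rho/4$ in modulus. The latter exists for large $n_\rho$ by Hoeffding's inequality. For $\omega\in\Omega$ with Euclidean norm $|\omega|$, and a constant $b>0$, set

$$f_\omega=\frac{\rho^\nu}{|\omega|}\sum_i\omega_i\phi_i,\qquad u_\omega=\frac{\rho^{-\nu}}{|\omega|}\sum_i\omega_iw_i,\qquad g_\omega=g_0+b\varepsilon\,f_\omega\otimes f_\omega.$$

Rescaling and the decay of $\phi$ give $\|f_\omega\|_0\lesssim1$. Lemma 3.1(c) gives $|u_\omega|_0\lesssim1$. In particular, $|u|_0^2\le g_\omega(u,u)\le2|u|_0^2$ once $b\varepsilon$ is small, so (2.2) holds.

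### 6.2 Proof of Theorem 2.7

By construction, $u_\omega(f_\omega)\ge7/8$ and $|u_\omega(f_{\omega'})|\le3/8$ for $\omega'\ne\omega$. Hence

$$(g_\omega-g_{\omega'})(u_\omega,u_\omega)\ge5b\varepsilon/8.$$

If one matrix satisfied (1.1) for both kernels, the left side would be at most $4\varepsilon|u_\omega|_0^2$. We fix $b$ so large that this is impossible, and then take $\varepsilon_0$ small. An estimator achieving (1.1) thus identifies $\omega$.

Let $\mathbf f$ and $\mathbf C_0$ be the restrictions of $f_\omega$ and $g_0$ to $X$. Then

$$\mu:=b\varepsilon\,\mathbf f^\top\mathbf C_0^{-1}\mathbf f\le b\varepsilon\|f_\omega\|_0^2\lesssim\varepsilon.$$

The Kullback–Leibler divergence of one sample under $g_\omega$ from one under $g_0$ is $(\mu-\log(1+\mu))/2\lesssim\varepsilon^2$. Fano's inequality [20, Chapter 2] gives $\frac23\log\#\Omega\le CM\varepsilon^2+\log2$. For large $n_\rho$ it follows that

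$$M\gtrsim\varepsilon^{-2}\log\#\Omega,\tag{6.2}$$

provided the perturbations satisfy (2.3) with $C_G/2$. We check this for the two choices of $\Omega$.

**The term $\log n$.** Take the coordinate vectors, $\phi(x)=e^{-|x|^2}$, and $\rho\simeq q$. By (6.1) and $|x|^2+|y|^2\ge|x-y|^2/2$,

$$|x-y|^{N-2\nu}|\partial^\alpha\phi(x)\partial^\beta\phi(y)|\le C^N\sqrt{N!}\,|x-y|^{N-2\nu}e^{-|x-y|^2/4}\le C_2^NN!,$$

where $C_2$ depends only on $d$ and $\nu$. By the scale invariance of (2.3), the perturbation satisfies (2.3) with $A=C_2$ and prefactor $b\varepsilon a^{-2\nu}$, which is small. Now (6.2) gives $M\gtrsim\varepsilon^{-2}\log n$.

**The term $\min\{n,k_\varepsilon^d\}$.** Take the sign vectors, and a function $\phi$ with compactly supported Fourier transform. Then $\sup|f_\omega|\lesssim\rho^\nu n_\rho^{-1/2}\simeq\rho^\theta$. Bernstein's inequality gives, on $D\times D$,

$$b\varepsilon|x-y|^{N-2\nu}|\partial^\alpha f_\omega(x)\partial^\beta f_\omega(y)|\lesssim\varepsilon\rho^{2\theta}(C/\rho)^N.\tag{6.3}$$

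Suppose that $1/\rho\le ck_\varepsilon$ with $c$ small. For $\mathcal G_r$, the right side of (6.3) with $N=r$ is then as small as we wish. For $\mathcal G^\delta$, we have

$$(C/\rho)^N(N!)^{-\delta}\le\exp\big(\delta(C/\rho)^{1/\delta}\big)\le\varepsilon^{-1/2}$$

for all $N$, so (2.3) holds for small $\varepsilon$. We may therefore take $1/\rho\simeq\min\{1/q,k_\varepsilon\}$, and (6.2) gives $M\gtrsim\varepsilon^{-2}\min\{n,k_\varepsilon^d\}$. ∎

If only orders $N\le2\theta$ are constrained, the right side of (6.3) is $\mathcal O(\varepsilon)$ for every $\rho$. Taking $\rho\simeq q$ gives the bound $M\gtrsim\varepsilon^{-2}n$ of Remark 2.8.

## 7 Conclusion

Elliptic asymptotically smooth covariance matrices can be estimated to relative accuracy from logarithmically many samples, despite their polynomially large condition numbers. For quasi uniform sites, the estimator has linear complexity and the optimal dependence on $n$, and its exponents in $\varepsilon$ are sharp for both Gevrey and finite smoothness. For arbitrary sites, the geometry enters only through the logarithm of the separation distance.

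Some questions remain open. In the Gevrey case, a factor $(\log\log(1/\varepsilon))^2$ separates our upper and lower bounds when $\varepsilon$ is very small relative to $n$. For arbitrary sites, we do not claim that the power of the logarithm is optimal, and we obtain polynomial rather than linear cost. The analysis assumes noise-free observations, the constants have not been optimized, and the estimator has not been tested numerically.
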